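\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\qbi[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{rem}{\par\smallskip\noindent{\bf Remark. }}{\par\smallskip}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\title{A short proof of the finite Kawanaka identity for
Hall-Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The finite form of Kawanaka's identity, due to Ishikawa, Jouhet and Zeng, is
proved directly from the definition of Hall-Littlewood polynomials. Once written
as shuffle products, its two sides are seen to satisfy the same first-order
recurrence. The argument also yields a two-parameter identity of Rains and Warnaar.
\end{abstract}

\section{Introduction}
Macdonald~\cite[pp.~232--234]{Ma} summed the Hall-Littlewood polynomials over
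partitions with bounded parts by a partial fraction method, which
Stembridge~\cite{St} and Jouhet and Zeng~\cite{JZ} adapted to obtain identities of
Rogers-Ramanujan type. By this method Ishikawa, Jouhet and Zeng~\cite{IJZ} found a
finite form of an identity of Kawanaka~\cite{Kaw}, to which Warnaar~\cite{Wa} added
a parameter. One forms a generating function with respect to the bound, expands it
over the filtrations of the set of variables, and reduces each residue to the
infinite sum. That sum must be known beforehand; in~\cite{IJZ} it is derived from
Pieri's rule and another summation of Macdonald. A second approach, due to Rains and
Warnaar~\cite{RW}, rests on the theory of Macdonald-Koornwinder polynomials (see
also~\cite{HW}). Direct inductive proofs were given by Bressoud~\cite{Br} for the
Schur function case, and by Fischer and Gangl~\cite{FG} for infinite sums which
include Kawanaka's.

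In this paper we prove the main theorem of~\cite{IJZ} by induction on the bound. We
use no infinite sum, no partial fraction expansion, and no property of
Hall-Littlewood polynomials other than their definition.

We begin with the notation. Put $(-q)_m=(1+q)(1+q^2)\cdots(1+q^m)$, with $(-q)_0=1$.
Let $X=\{x_1,\ldots,x_n\}$ be a set of variables, and for disjoint subsets $Y$, $Z$
of $X$ put
$$
\omega(Y,Z)=\prod_{y\in Y,\;z\in Z}\frac{y-tz}{y-z}.
$$
Given a partition $\la=(\la_1\geq\cdots\geq\la_n\geq0)$ and $i\geq 0$, let $m_i$ be
the number of indices $j\leq n$ with $\la_j=i$. The Hall-Littlewood polynomial
is~\cite[III, (2.2)]{Ma}
\begin{equation}\label{def}
P_\la(X,t)=\sum\;\prod_{i\geq0}\prod_{x\in X_i}x^i\;\prod_{i>j}\omega(X_i,X_j),
\end{equation}
summed over all decompositions $X=X_0\sqcup X_1\sqcup\cdots$ with $|X_i|=m_i$. Write
$$
\Phi(X)=\prod_i\frac{1+qx_i}{1-x_i}\prod_{i<j}\frac{1-q^2x_ix_j}{1-x_ix_j},
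$$
and $X^\xi=\{x_1^{\xi_1},\ldots,x_n^{\xi_n}\}$ for $\xi\in\{\pm1\}^n$. The result to
be proved is \cite[Theorem~1]{IJZ}.

\begin{theo}\label{main}
For all $n,k\geq1$,
\begin{equation}\label{finite}
\sum_{\la_1\leq k}\left(\prod_{i=1}^{k-1}(-q)_{m_i}\right)P_\la(X,q^2)
=\sum_{\xi\in\{\pm1\}^n}\Phi(X^\xi)\prod_ix_i^{k(1-\xi_i)/2}.
\end{equation}
\end{theo}

\begin{rem}
We shall show that each side $F_k(X)$ of \eqref{finite} satisfies
$F_1(X)=\prod_i(1+x_i)$ and
$$
F_{k+1}(X)=\sum_{X=Y\sqcup Z}\omega(Y,Z)\,F_k(Y)\prod_{y\in Y}y\prod_{z\in Z}(1+qz).
$$
\end{rem}

Kawanaka's identity, an ingredient of the original proof, now becomes a consequence.

\begin{coro}\label{kaw}
As formal power series in $X$,
\begin{equation}\label{infinite}
\sum_\la\left(\prod_{i\geq1}(-q)_{m_i}\right)P_\la(X,q^2)=\Phi(X).
\end{equation}
\end{coro}

The same argument gives a two-parameter identity of Rains and
Warnaar \cite[Chap.~4]{RW}, who express its right-hand side by a Hall-Littlewood
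polynomial of type $BC_n$. With $\qbi{m}{r}{t}$ the Gaussian binomial coefficient,
put
$$
H_m(a,b)=\sum_{r=0}^m\qbi{m}{r}{t}a^rb^{m-r},\qquad
\Phi_{a,b}(X)=\prod_i\frac{(1+ax_i)(1+bx_i)}{1-x_i^2}
\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}.
$$

\begin{theo}\label{two}
For all $n,k\geq1$,
\begin{multline}\label{ab}
\sum_{\la_1\leq2k}\left(\prod_{i=1}^{k}H_{m_{2i-1}}(a,b)
\prod_{i=1}^{k-1}H_{m_{2i}}(1,ab)\right)P_\la(X,t)\\
=\sum_{\xi\in\{\pm1\}^n}\Phi_{a,b}(X^\xi)\prod_ix_i^{k(1-\xi_i)}.
\end{multline}
\end{theo}

Section~2 recalls the shuffle product and evaluates three such products.
Theorem~\ref{main} is deduced in Section~3.1. The remainder of Section~3, which is
not needed for Theorem~\ref{main}, treats Corollary~\ref{kaw} and Theorem~\ref{two}.

\section{Three identities for the shuffle product}
\subsection{Preliminaries}
The product defined below is due to Feigin and Odesskii~\cite{FO}, and its relation
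to Hall-Littlewood polynomials is well known (see for instance~\cite{OS}).

We work over a field of characteristic zero containing all the parameters. A
\emph{family} $A$ is a sequence of symmetric rational functions
$A_n(x_1,\ldots,x_n)$, $n\geq0$, with $A_0=1$. We write $A(Y)$ for $A_{|Y|}$
evaluated at a set of variables $Y$, and $\ov A$ for the family obtained by inverting
all the variables. A rational function $f(x)$ of one variable defines the family
$$
[f](X)=f(x_1)\cdots f(x_n).
$$
Juxtaposition denotes the pointwise product of families, and takes precedence over
the \emph{shuffle product}
$$
(A*B)(X)=\sum_{X=Y\sqcup Z}A(Y)\,B(Z)\,\omega(Y,Z),
$$
where $Y$ or $Z$ may be empty.

\emph{The families form a group under $*$.} Indeed, for any bracketing,
\begin{equation}\label{assoc}
(A^{(k)}*\cdots*A^{(0)})(X)=\sum_{X=X_0\sqcup\cdots\sqcup X_k}\;
\prod_iA^{(i)}(X_i)\prod_{i>j}\omega(X_i,X_j),
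\end{equation}
the family $[0]$ is a two-sided identity, and the equation $A*B=[0]$ can be solved
successively for $B_1,B_2,\ldots$\,. Moreover, since
$[f](Y\sqcup Z)=[f](Y)\,[f](Z)$,
\begin{equation}\label{hom}
[f](A*B)=[f]A*[f]B.
\end{equation}

Set
$$
\Psi(X)=\prod_i\frac1{1-x_i}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j},
$$
and let $A$ be any family of the form $[f]\Psi$. Given $\xi$, let
$Y=\{x_i:\xi_i=-1\}$ and $Z=X\setminus Y$. Since
$(1-ty^{-1}z)/(1-y^{-1}z)=(y-tz)/(y-z)$, we have
$A(X^\xi)=\ov A(Y)A(Z)\,\omega(Y,Z)$, a factorization which also occurs in the
residue computations of \cite{IJZ,Ma}. Therefore
\begin{equation}\label{signs}
\sum_{\xi\in\{\pm1\}^n}A(X^\xi)\prod_ix_i^{k(1-\xi_i)/2}
=\left([x^k]\ov A*A\right)(X)\qquad(k\geq0).
\end{equation}

\subsection{The three identities}
In the next two proofs every expression is regarded as a rational function of $x_n$.
We use a classical observation: \emph{a symmetric rational function $S$ cannot have
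a simple pole at $x_n=x_j$, where $j<n$.} For $(x_n-x_j)S$ would be regular there,
and since it changes sign when $x_n$ and $x_j$ are exchanged, it would vanish there.

\begin{lem}\label{easy}
For all constants $\alpha$, $\beta$,
\begin{equation}\label{lin}
[\alpha x]*[\beta]=[\alpha x+\beta].
\end{equation}
If $t=q^2$, then
\begin{equation}\label{weight}
([1]*[q])_n=(-q)_n.
\end{equation}
\end{lem}
\begin{proof}
By the observation, $g_n=([\alpha x]*[\beta])_n$ and $h_n=([1]*[q])_n$ are
polynomials in $x_n$. The product of the factors of $\omega(Y,Z)$ which involve $x_n$
tends, as $x_n\to\infty$, to $1$ if $x_n\in Y$ and to $t^{|Y|}$ if $x_n\in Z$.

Hence $g_n/x_n\to\alpha g_{n-1}$. At $x_n=0$ only the terms with $x_n\in Z$ remain,
and they add up to $\beta g_{n-1}$. So $g_n=(\alpha x_n+\beta)g_{n-1}$, which
gives \eqref{lin}.

Likewise $h_n$ has a finite limit, so it is independent of $x_n$, and by symmetry of
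all the variables. Inverting the variables turns $\omega(Y,Z)$ into $\omega(Z,Y)$,
whence also $h_n=([q]*[1])_n$. Letting $x_n\to\infty$ and using \eqref{hom}, we find
$$
h_n=h_{n-1}+q\,([q^2]*[q])_{n-1}=h_{n-1}+q^n([q]*[1])_{n-1}=(1+q^n)h_{n-1},
$$
which gives \eqref{weight}.
\end{proof}

\begin{lem}\label{keylem}
For all constants $\alpha$, $\beta$,
\begin{equation}\label{key}
[\alpha+\beta x]\ov\Psi*[\beta+\alpha x]\Psi=[\beta(1+x)].
\end{equation}
\end{lem}
\begin{proof}
Let $A=[(\beta+\alpha x)/(1+x)]\Psi$, so that
$\ov A=[(\alpha+\beta x)/(1+x)]\ov\Psi$. By \eqref{hom} the claim is
$\ov A*A=[\beta]$. By \eqref{signs} with $k=0$, this says that
$$
S_n=\sum_{\xi\in\{\pm1\}^n}\prod_i\frac{\beta+\alpha x_i^{\xi_i}}{1-x_i^{2\xi_i}}
\prod_{i<j}\frac{1-tx_i^{\xi_i}x_j^{\xi_j}}{1-x_i^{\xi_i}x_j^{\xi_j}}
$$
equals $\beta^n$. Now $S_n$ is symmetric and invariant under $x_n\mapsto1/x_n$. Its
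finite poles are at most simple and lie among $\pm1$ and $x_j^{\pm1}$, $j<n$. There
is none at $x_j$ by the observation, hence none at $1/x_j$. There is none at $\pm1$
either, because $(x_n-1/x_n)S_n$ changes sign under $x_n\mapsto1/x_n$ and so vanishes
at these points. Thus $S_n$ is a polynomial in $x_n$ invariant under
$x_n\mapsto1/x_n$, and is therefore independent of $x_n$.

Put $x_n=0$. The terms with $\xi_n=-1$ vanish, since they contain the factor
$x_n(\alpha+\beta x_n)/(x_n^2-1)$ and their other factors are regular at $0$. The
terms with $\xi_n=1$ add up to $\beta S_{n-1}$. As $S_0=1$, we get $S_n=\beta^n$.
\end{proof}

\begin{rem}
These evaluations are known in other forms. Identity \eqref{lin} amounts to
$P_{(1^r)}=e_r$ \cite[III, (2.8)]{Ma}, and \eqref{weight} to the classical sum
$\sum_rq^r\qbi{n}{r}{q^2}=(-q)_n$, which is also the source of the weights
in \cite{IJZ,Wa}. Lemma~\ref{keylem} is a variant of Macdonald's symmetrization
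formula for the Poincar\'e polynomial of a Weyl group~\cite{Ma72}.
Warnaar~\cite{Wa} obtains its case $\beta=1$ as a consequence of the finite identity;
we argue in the opposite direction.
\end{rem}

\section{Proof of Theorem~\ref{main} and consequences}
\subsection{Proof of Theorem~\ref{main}}
Take $t=q^2$, so that $\Phi=[1+qx]\Psi$. Let $L_k$ and $R_k$ be the families given by
the left-hand and right-hand sides of \eqref{finite}. It suffices to show that both
sequences satisfy
\begin{equation}\label{rec}
F_1=[1+x],\qquad F_{k+1}=[x]F_k*[1+qx]\quad(k\geq1).
\end{equation}

\emph{The left-hand side.} Let $W=[1]*[q]$, so that $W_m=(-q)_m$ by \eqref{weight}.
Grouping the terms of \eqref{assoc} according to the sizes $m_i=|X_i|$ and comparing
with \eqref{def}, we obtain
$$
L_k=[x^k]*[x^{k-1}]W*\cdots*[x]W*[1].
$$
In particular $L_1=[x]*[1]=[1+x]$ by \eqref{lin}. By \eqref{hom} we have
$[x]W=[x]*[qx]$, and so, using \eqref{hom} and \eqref{lin} again,
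$$
L_{k+1}=[x]L_k*[qx]*[1]=[x]L_k*[1+qx].
$$

\emph{The right-hand side.} By \eqref{signs}, $R_k=[x^k]\ov\Phi*\Phi$. Take
$(\alpha,\beta)=(q,1)$, $(1,0)$ and $(1,1)$ in \eqref{key}, cancelling the factor
$[1+x]$ in the last case. This gives
\begin{equation}\label{three}
R_1=[1+x],\qquad\ov\Psi*[x]\Psi=[0],\qquad\ov\Psi*\Psi=[1].
\end{equation}
The second equation says that $[x]\Psi$ is the inverse of $\ov\Psi$ in the group of
families, so the third becomes $\Psi=[x]\Psi*[1]$. Multiplying pointwise by $[1+qx]$,
we get $\Phi=[x]\Phi*[1+qx]$. Hence
$$
R_{k+1}=[x^{k+1}]\ov\Phi*[x]\Phi*[1+qx]=[x]R_k*[1+qx].
$$
This proves \eqref{rec} for both sides, and with it the theorem.\qed

\subsection{Proof of Corollary~\ref{kaw}}
Replace each $x_i$ by $ux_i$ in \eqref{finite} and \eqref{infinite}, and expand in
powers of $u$. Every $\Phi((uX)^\xi)$ is regular at $u=0$, so modulo $u^k$ the
right-hand side of \eqref{finite} reduces to its term $\Phi(uX)$. The two left-hand
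sides also agree modulo $u^k$, because $P_\la$ is homogeneous of degree at least
$\la_1$. Since $k$ is arbitrary, \eqref{infinite} follows.\qed

\subsection{Proof of Theorem~\ref{two}}
Let $t$ be arbitrary. As in Lemma~\ref{easy}, $([a]*[b])_n$ is a constant, and
letting $x_n\to\infty$ gives
$$
([a]*[b])_n=a\,([a]*[b])_{n-1}+b\,([ta]*[b])_{n-1}.
$$
Since $\qbi{n}{r}{t}=\qbi{n-1}{r-1}{t}+t^r\qbi{n-1}{r}{t}$, it follows that
$([a]*[b])_n=H_n(a,b)$.

Let $L_k$ and $R_k$ now denote the two sides of \eqref{ab}. From \eqref{def},
\eqref{assoc} and \eqref{hom} we obtain
$$
L_1=[x^2]*[ax]*[bx]*[1],\qquad L_{k+1}=[x^2]L_k*[abx^2]*[ax]*[bx]*[1].
$$
Combining the factors in pairs by \eqref{lin}, we see that $L_k$ satisfies
\begin{equation}\label{rec2}
\begin{gathered}
F_1=[x(a+x)]*[1+bx],\\
F_{k+1}=[x^2]F_k*[ax(1+bx)]*[1+bx].
\end{gathered}
\end{equation}

For the other side put $U(f)=[f/(1+x)]\Psi$, so that
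$\Phi_{a,b}=U\big((1+ax)(1+bx)\big)$ and, by \eqref{signs},
$R_k=[x^{2k}]\ov\Phi_{a,b}*\Phi_{a,b}$. The second equation of \eqref{three} holds
for every $t$, and by \eqref{hom} it shows that $[xg]\Psi$ is the inverse of
$[g]\ov\Psi$ for any $g$. Thus \eqref{key}, multiplied pointwise by $[f/(1+x)]$, can
be written
$$
U\big(x(\alpha+\beta x)f\big)*[\beta f]=U\big((\beta+\alpha x)f\big).
$$
Let $\Theta=U\big(x(a+x)(1+bx)\big)$. Taking for $(\alpha,\beta,f)$ the triples
$(a,1,1+bx)$, $(1,a,x(1+bx))$ and $(b,1,x(a+x))$, we get
\begin{align*}
\Theta*[1+bx]&=\Phi_{a,b},\\
[x^2]\Phi_{a,b}*[ax(1+bx)]&=\Theta,\\
U\big(x^2(a+x)(b+x)\big)*[x(a+x)]&=\Theta.
\end{align*}
The first two equations show that $R_k$ satisfies the recurrence in \eqref{rec2}.
Since $U\big(x^2(a+x)(b+x)\big)$ is the inverse of $[x^2]\ov\Phi_{a,b}$, the first
and third show that $R_1$ has the required value. Hence $L_k=R_k$.\qed

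\end{document}
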